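\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Spanning forests of regular graphs]{A short proof of the upper bound for the number of spanning forests of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bencs and Csikv\'ari proved that a $d$--regular graph with $n$ vertices, where $d\geq 2$, has at most $d^n$ spanning forests. We give a self-contained proof that consists of adding or deleting one edge of a forest, a short induction, and one differentiation. It gives at the same time the optimal bound
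$$\left(\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}\right)^n,$$
which they conjectured and which Wu, Lu and Dong recently established by a much longer argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number $F(G)$ of spanning forests of a graph $G$, that is, the number of subsets of $E(G)$ containing no cycle. Isolated vertices count as components of a forest.

For a $d$--regular graph on $n$ vertices it is easy to get $F(G)\leq (d+1)^n$, see \cite{Thomassen}. Kahale and Schulman \cite{KS} lowered the base to $d+\frac12+O(\frac1d)$, and Borb\'enyi, Csikv\'ari and Luo \cite{BCL} lowered it further for some degrees. Our aim is a simple proof of the following result.

\begin{Th}[Bencs and Csikv\'ari \cite{BC23}]\label{main}
If $d\geq 2$, then every $d$--regular graph $G$ on $n$ vertices satisfies $F(G)\leq d^n$.
\end{Th}

The proof in \cite{BC23} bounds $F(G)$ by a weighted count of pseudo-forests, which is an evaluation of the matching polynomial. The Heilmann--Lieb theorem and Godsil's tree-like walks then reduce the problem to $K_{d+1}$. This last case is settled by an asymptotic expansion for $d\geq 391$, and by computer for smaller $d$. A stronger inequality was conjectured in \cite{BC23}, and is now a theorem.

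\begin{Th}[Wu, Lu and Dong \cite{WLD}]\label{sharp}
If $d\geq 3$, then every $d$--regular graph $G$ on $n$ vertices satisfies
$$F(G)\leq \left(\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}\right)^n.$$
\end{Th}

Graphs of large girth show that this base cannot be decreased \cite{BC22}. Wu, Lu and Dong use the matrix-forest theorem to write $F(G)$ as a signed sum over matchings and disjoint cycles. They estimate how far each cycle pushes this sum below the matching polynomial. They then use path-trees to estimate how far each cycle pushes the matching polynomial above its value on the infinite tree. Bencs, Borb\'enyi and Csikv\'ari \cite[Section~8]{BBC} have another way of comparing finite regular graphs with the infinite tree, developed for the random cluster model. It rests on the monotonicity of the free energy along what they call sibling curves.

We prove Theorem~\ref{sharp} directly, and Theorem~\ref{main} follows from it by Bernoulli's inequality. The inequalities are known, so the contribution of this paper is the proof. Only forests are counted in it, always with non-negative weights. There are no determinants, matching polynomials, signed expansions or computer checks, and no result is taken from the literature. The new step is Lemma~\ref{key}. It finds a quantity that obeys the bound suggested by the infinite tree on every finite graph, so that cycles never have to be estimated.
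\bigskip

\noindent\textbf{Notation.} The graph $G=(V,E)$ is finite and simple, and $n=|V|$. The set of neighbors of $v$ is $N(v)$. We write $S+a$ for $S\cup\{a\}$ and $S-a$ for $S\setminus\{a\}$, and we use the convention $0^0=1$.
\bigskip

\noindent\textbf{Organization of this paper.} Section~\ref{sec:poly} introduces a polynomial $P_G(h)$ with constant term $F(G)$ and proves two lemmas about it. Section~\ref{sec:proof} deduces both theorems. Section~\ref{sec:revisited}, which is not needed for them, explains the choice of parameters and gives a weighted version.

\section{The polynomial $P_G(h)$}\label{sec:poly}

\begin{Def}
A \emph{marked forest} is a pair $(A,M)$, where $A$ is a spanning forest of $G$ and $M\subseteq V$ contains at most one vertex from each component of $A$. The elements of $M$ are called \emph{roots}. Let
$$P_G(h)=\sum_{(A,M)}h^{|M|},$$
where the sum runs over all marked forests.
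\end{Def}

Clearly $P_G(0)=F(G)$. Since $M=V$ forces $A=\emptyset$, the polynomial $P_G$ is monic of degree $n$. So we know how $P_G$ behaves at infinity, and a lower bound on $P_G'/P_G$ will give an upper bound on $P_G(0)$.

\begin{Rem}
The polynomial $P_G$ is the partition function of the arboreal gas in an external field \cite{BCHS}, and it is used in both \cite{WLD} and \cite{BBC}. The substitution \eqref{eq:h} and the function $B(t)$ below also occur in \cite{WLD}, in the analysis of the matching polynomial. Bounding a partition function through its logarithmic derivative is the idea of the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Our induction has the same shape as the classical ones for the matching polynomial \cite{HL,Godsil}.
\end{Rem}

For the induction we need to prescribe some of the roots.

\begin{Def}
Fix $h\geq 0$. For $R\subseteq V$ let $\M_R$ be the set of marked forests $(A,M)$ with $R\subseteq M$. Give each member of $\M_R$ the weight $h^{|M\setminus R|}$, and let $Z_R$ be the total weight of $\M_R$. For $v\notin R$ let $Y_R(v)$ be the total weight of those members of $\M_R$ in which the component of $v$ has a root, and this root is not in $R$.
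\end{Def}

In this notation
\begin{equation}\label{eq:der}
P_G(h)=Z_\emptyset\qquad\text{and}\qquad P_G'(h)=\sum_{v\in V}Z_{\{v\}}.
\end{equation}

\begin{Lemma}\label{rec}
Let $R\subseteq V$ and $v\notin R$. Then
\begin{align}
Y_R(v)&=hZ_{R+v}+\sum_{u\in N(v)\setminus R}Y_{R+v}(u),\label{eq:a}\\
Z_R&=Y_R(v)+Z_{R+v}\qquad\ \,\text{if $R=\emptyset$,}\label{eq:b}\\
Z_R&\geq Y_R(v)+2Z_{R+v}\qquad\text{if $v$ has a neighbor in $R$.}\label{eq:c}
\end{align}
\end{Lemma}

\begin{proof}
Among the pairs $(A,M)$ counted by $Y_R(v)$, those with $v\in M$ have total weight $hZ_{R+v}$. In any other pair, the path from $v$ to its root starts with an edge $vu$. Here $u\notin R$, since the only root of this component lies outside $R$. The pair $(A-vu,M+v)$ is counted by $Y_{R+v}(u)$ with the same weight. Conversely, in a pair counted by $Y_{R+v}(u)$ the vertices $u$ and $v$ have different roots, so adding the edge $vu$ and unmarking $v$ reverses the operation. This proves \eqref{eq:a}.

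Now split $\M_R$ into three classes: the component of $v$ has a root outside $R$, has no root, or has a root in $R$. The first class has weight $Y_R(v)$. The second has weight $Z_{R+v}$, because marking $v$ maps it bijectively onto $\M_{R+v}$. If $R=\emptyset$, then the third class is empty, which gives \eqref{eq:b}. If $v$ has a neighbor $w\in R$, then $v$ and $w$ lie in different components in every member of $\M_{R+v}$. Hence $(A,M)\mapsto(A+vw,M-v)$ is a weight-preserving injection of $\M_{R+v}$ into the third class, which gives \eqref{eq:c}.
\end{proof}

From now on $d\geq 3$ and all degrees of $G$ are at most $d$. For $t\geq d-1$ we take
\begin{equation}\label{eq:h}
h=h(t)=(t-d+1)\Bigl(1-\frac2t\Bigr).
\end{equation}
Both factors are non-negative, and
\begin{equation}\label{eq:fix}
h+(d-1)\Bigl(1-\frac2t\Bigr)=t-2.
\end{equation}

\begin{Lemma}\label{key}
If $v\notin R$ has a neighbor in $R$, then $Y_R(v)\leq\bigl(1-\frac2t\bigr)Z_R$.
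\end{Lemma}

\begin{proof}
We use induction on $|V\setminus R|$. The sum in \eqref{eq:a} has at most $d-1$ terms, and it is empty if $|V\setminus R|=1$. Every $u$ occurring in it has the neighbor $v$ in $R+v$, so $Y_{R+v}(u)\leq(1-\frac2t)Z_{R+v}$ by induction. Using \eqref{eq:fix} and then \eqref{eq:c}, we get
$$Y_R(v)\leq (t-2)Z_{R+v}\leq\frac{t-2}{2}\bigl(Z_R-Y_R(v)\bigr).$$
This rearranges to $tY_R(v)\leq(t-2)Z_R$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{sharp}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $t\geq d-1$ and $h=h(t)$. For any vertex $v$, the identities \eqref{eq:b} and \eqref{eq:a}, followed by Lemma~\ref{key} and \eqref{eq:fix}, give
$$Z_\emptyset=(1+h)Z_{\{v\}}+\sum_{u\in N(v)}Y_{\{v\}}(u)\leq\Bigl(1+h+d\Bigl(1-\frac2t\Bigr)\Bigr)Z_{\{v\}}=\Bigl(t-\frac2t\Bigr)Z_{\{v\}}.$$
Summing over $v$ and using \eqref{eq:der}, we obtain
$$\frac{P_G'(h)}{P_G(h)}\geq\frac{nt}{t^2-2}.$$
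We have $h'(t)=1-2(d-1)/t^2\geq 0$, since $t\geq d-1\geq 2$. Therefore
$$\frac1n\bigl(\ln P_G(h(t))\bigr)'\geq\frac{t^2-2(d-1)}{t(t^2-2)}=\frac{d-1}{t}-\frac{(d-2)t}{t^2-2}=\bigl(\ln B(t)\bigr)',$$
where the derivatives are taken with respect to $t$, and
$$B(t)=\frac{t^{d-1}}{(t^2-2)^{d/2-1}}.$$
Thus $P_G(h(t))/B(t)^n$ is non-decreasing on $[d-1,\infty)$. Its limit at infinity is $1$, because $P_G$ is monic of degree $n$ and both $h(t)/t$ and $B(t)/t$ tend to $1$. So it is at most $1$ at $t=d-1$, where $h=0$. In other words,
\[
F(G)=P_G(0)\leq B(d-1)^n=\left(\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}\right)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=2$ and $d=3$, counting all edge sets gives $F(G)\leq 2^{dn/2}\leq d^n$. For $d\geq 4$ we have $d/2-1\geq 1$, so by Bernoulli's inequality
$$\frac{d-1}{B(d-1)}=\Bigl(1-\frac{2}{(d-1)^2}\Bigr)^{d/2-1}\geq 1-\frac{d-2}{(d-1)^2}>1-\frac1d.$$
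The last step is just $d(d-2)<(d-1)^2$. Hence $B(d-1)<d$, and Theorem~\ref{sharp} gives $F(G)\leq d^n$.
\end{proof}

\section{Theorem~\ref{sharp} revisited}\label{sec:revisited}

The substitution \eqref{eq:h} does not have to be guessed. Suppose that we try to prove $Y_R(v)\leq\theta Z_R$ for some constant $\theta$ by the induction of Lemma~\ref{key}. Then \eqref{eq:a} gives $Y_R(v)\leq\lambda Z_{R+v}$ with $\lambda=h+(d-1)\theta$, and \eqref{eq:c} turns this into $Y_R(v)\leq\frac{\lambda}{\lambda+2}Z_R$. The induction closes if $\theta=\frac{\lambda}{\lambda+2}$. Putting $t=\lambda+2$ and solving for $h$ gives \eqref{eq:h}.

Regularity was used only as an upper bound on the degrees, and the components may also be given weights. Let $F_G(z)=\sum_A z^{k(A)}$, where $A$ runs over the spanning forests of $G$ and $k(A)$ is the number of components of $A$.

\begin{Prop}\label{weighted}
Let $d\geq 3$, and let $G$ be a graph on $n$ vertices with all degrees at most $d$. For $z>0$ put $x=z+1$ and $t_0=\max(x,d-1)$. Then
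$$F_G(z)\leq\left(\frac{t_0^{\,d-1}}{(t_0^2-x)^{d/2-1}}\right)^n.$$
\end{Prop}

\begin{proof}
Multiply the weight of a marked forest by $z$ for each component without a root. Then $P_G$ is still monic of degree $n$, and $P_G(0)=F_G(z)$. The only change in the proof of Lemma~\ref{rec} is that the second class has weight $zZ_{R+v}$. So the coefficient of $Z_{R+v}$ becomes $z$ in \eqref{eq:b} and $x$ in \eqref{eq:c}.

For $t\geq t_0$ take $h(t)=(t-d+1)(1-x/t)$. Then $h(t_0)=0$ and $h'(t)=1-x(d-1)/t^2\geq 0$. The induction of Lemma~\ref{key} now gives $Y_R(v)\leq(1-x/t)Z_R$, and so
$$Z_\emptyset\leq\bigl(z+h+d(1-x/t)\bigr)Z_{\{v\}}=(t-x/t)Z_{\{v\}}.$$
With $B(t)=t^{d-1}/(t^2-x)^{d/2-1}$, it follows as in Section~\ref{sec:proof} that $P_G(h(t))/B(t)^n$ is non-decreasing on $[t_0,\infty)$ and tends to $1$. Its value at $t_0$ gives the claim.
\end{proof}

The base in Proposition~\ref{weighted} is the large-girth limit computed in \cite{BC22}, so it is optimal for every $z>0$; compare also \cite[Section~8]{BBC}. On the other hand, $d^n$ cannot in general be replaced by the product of the degrees, even when the minimum degree is at least $3$. Wu, Lu and Dong \cite{WLD2} showed that $K_{3,14}$ is a counterexample.

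\end{document}
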